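# Hyperbolic divergence and curl cleaning for nonlinear systems: high-order convergence and the exact rate in the cleaning speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generalized Lagrange multiplier (GLM) cleaning for quasilinear systems with divergence or curl constraints. We assume strong hyperbolicity only on the constraint. A discontinuous Galerkin (DG) scheme with hyperviscosity, of any degree $k\ge2$ on unstructured meshes, converges to smooth solutions with order $k+\frac12$, uniformly in the cleaning speed $c$. Its constraint error is $O(h^{k-1/2}/c)$, and the rate $1/c$ is exact. We also prove that the cleaned equations are stable uniformly in $c$ for well-prepared data, or with damping proportional to $c$. With neither, uniform stability fails for GLM magnetohydrodynamics (MHD).

## 1. Introduction

GLM cleaning [2, 3, 4] controls constraints such as $\operatorname{div}B=0$ or $\operatorname{curl}J=0$ in schemes that do not preserve them. It adds fields that carry constraint errors away at a speed $c$.

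Dhaouadi, Río-Martín and Dumbser [1] note that curl errors are seen to decrease with $c$, but that "there does not seem to be any established convergence rate or theoretical proof". They analyse a linear prototype with a second-order compatible scheme. They leave nonlinear systems, general meshes and higher order open. This paper establishes the rate with all three features at once.

The best earlier results that I know are the following.

* For **linear symmetric** systems, Betancourt and Rohde [5] prove convergence of finite volume schemes with a GLM-type extension. The constraint holds weakly in the limit. For the linear Maxwell–GLM system, [6] treats $c\to\infty$ by formal asymptotics.
* **Strong hyperbolicity** of cleaned systems at fixed speeds is known for particular models, such as [8], and under general sufficient conditions [7].
* **Nonlinear DG error estimates** such as [9] require a Friedrichs symmetrizer, which is not available for the general cleaned system.
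* For **constraint-preserving DG**, Liu, Jiang and Zhang [10] obtain order $k+\frac12$ for the two-dimensional linear induction equation with constant velocity and a sufficiently large penalty. Ern and Guermond [11] treat the linear grad–div and curl–curl operators.

## 2. Setting and results

### The equations

We work on $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$, $n\in\{2,3\}$. The $L^2$ norm is $\|\cdot\|$, the $H^s$ norm is $\|\cdot\|_s$, and $|y|_j=\|\nabla^jy\|$. Consider

$$\partial_tz+\sum_j\mathsf B_j(u)\partial_ju=f(u),\qquad \partial_tw+d\Phi(u)+\iota_{v(u)}dw=-w/\tau. \tag{1}$$

Here $u=(z,w)$ lies in an open set, the coefficients are smooth, and $\tau\in(0,\infty]$ is constant. The field $w$ is a $p$-form with $1\le p\le n-1$, and $\iota_v$ is contraction with a vector $v$, which may be zero. The constraint is $dw=0$. It is a curl constraint for $p=1$ and a divergence constraint for $p=n-1$. We also allow $w$ to be a finite list of forms, with all operations taken entry by entry.

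GLM cleaning adds forms $\psi=(\psi_{p+1},\dots,\psi_n)$ and replaces the second equation by

$$\begin{aligned}&\partial_tw+d\Phi+\iota_vdw+c\,d^*\psi_{p+1}=-w/\tau,\\&\partial_t\psi_j+\chi\,v\cdot\nabla\psi_j+c\,(d^*\psi_{j+1}-d\psi_{j-1})=-\sigma\psi_j,\end{aligned}$$

where $\psi_p=w$, $\psi_{n+1}=0$ and $\chi\in\{0,1\}$. For $n=3$, up to signs and scaling, $p=2$ gives the cleaning of [3], and $p=1$ gives that of [1, 4] with a single speed. With $U=(z,w,\psi)$ and $\Gamma U=(0,0,\psi)$, we write the cleaned system as

$$\partial_tU+A(u,\partial)U+cLU+\sigma\Gamma U=G(u). \tag{2}$$

Here $L=L(\partial)$ has constant symmetric coefficients.

For $\xi\ne0$ let $N(\xi)=\{(z,w,0):\xi\wedge w=0\}$. The matrix $A(u,\xi)$ maps this space to itself (see §3). Call the restriction $a(u,\xi)$. Our only hyperbolicity assumption is:

**(H)** There is a positive definite symmetric $S_0(u,\xi)$ on $N(\xi)$, smooth and homogeneous of degree zero in $\xi$, such that $S_0a$ is symmetric.

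Suppose the $z$-equations are balance laws and constrained solutions have an entropy whose Hessian is positive on each $N(\xi)$. Then (H) holds with $S_0$ the restricted Hessian [12]. Indeed, on $u+N(\xi)$ the matrix $a$ is a flux Jacobian with that entropy. This covers:

* conservative ideal MHD;
* hyperelasticity under the strict Legendre–Hadamard condition;
* the heat-conducting fluid of [8] with convex energy and constant $\tau$, which is only weakly hyperbolic before cleaning.

**Standing assumptions.** Assume (H). Let $\bar u$ be a smooth solution of (1) on $[0,T]$ with $d\bar w=0$, and put $\bar U=(\bar u,0)$. Define

$$c_*(u)=|v(u)|+\max_{|\xi|=1}\big(\text{spectral radius of }a(u,\xi)\big).$$

Fix $c_0>\max c_*(\bar u)$ and $\theta_0>0$. Constants are uniform over

$$c\ge c_0,\qquad 0\le\sigma\le\theta_0c.$$

Let $\mathcal N=\{(z,w,0)\in L^2:dw=0\text{ in distributions}\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal N$, and $Q=I-\Pi$.

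### The scheme

Take conforming, shape-regular, quasi-uniform simplicial meshes of size $h$. Let $V_h$ be the discontinuous piecewise polynomials of degree $k\ge2$, used for every component. Derivatives of piecewise smooth functions are taken cellwise.

On each face, $\nu$ is a unit normal pointing from the minus side to the plus side, $[U]=U^+-U^-$, and $\{U\}$ is the average. The subscript $\mathcal F$ denotes integration over all faces. Define

$$a_h(U;W)=(A(u,\partial)U-G(u),W)+(\hat A[U],\{W\})_{\mathcal F},\qquad \hat A=\int_0^1A(u^-+r[u],\nu)\,dr,$$

$$\ell_h(U,W)=(LU,W)+(L(\nu)[U],\{W\})_{\mathcal F}+\tfrac12(L(\nu)[U],L(\nu)[W])_{\mathcal F},$$

$$\langle U,W\rangle_h=(\mathcal G_hU,\mathcal G_hW)+\sum_{j=0}^{k-1}h^{2j+1-2k}([\nabla^jU],[\nabla^jW])_{\mathcal F}.$$

Here $\mathcal G_hU|_K=|K|^{-1}\int_{\partial K}\nu_K\otimes\{\nabla^{k-1}U\}$, with outward normal $\nu_K$, is the Green–Gauss gradient of $\nabla^{k-1}U$. The scheme is

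$$(\dot U_h,W)+a_h(U_h;W)+c\,\ell_h(U_h,W)+\sigma(\Gamma U_h,W)+\gamma h^{2k-1}\langle U_h,W\rangle_h=0\quad\forall W\in V_h. \tag{3}$$

This is a DG method with the upwind flux for the cleaning waves. The last term is a discrete hyperviscosity $\gamma h^{2k-1}(-\Delta)^k$, and its $j=0$ part is the usual Lax–Friedrichs dissipation. The scheme is local, and it is conservative for each equation in conservation form. In general it does not preserve $dw=0$. We measure the constraint error by

$$|w|_d=\|dw\|+h^{-1/2}\|\nu\wedge[w]\|_{\mathcal F}.$$

### Main results

**Theorem 1 (convergence and cleaning rate).** There is $\gamma_0$ such that for every $\gamma\ge\gamma_0$ and $M>0$ there are $h_0,C>0$ with the following properties. The constants $\gamma_0,h_0,C$ do not depend on $h$, $c$ or $\sigma$. Let $h\le h_0$ and $\|U_h(0)-\bar U(0)\|\le Mh^{k+1/2}$.

(a) The solution of (3) exists on $[0,T]$, and

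$$\sup_{[0,T]}\|U_h-\bar U\|\le Ch^{k+1/2}.$$

(b) If $U_h(0)\in\mathcal N$, then

$$\sup_{[0,T]}|w_h|_d\le C\,\frac{h^{k-1/2}}{c}.$$

(c) Fix $h$ and $U_h(0)\in\mathcal N$. Suppose the scheme without cleaning has $|\dot w_h(0)|_d\neq0$. Then $\inf_{c,\sigma}\,c\sup_{[0,T]}|w_h|_d>0$.

(d) For fixed $h$ and $U_h(0)\in\mathcal N$, the fields $(z_h,w_h,0)$ converge as $c\to\infty$ to the solution of (3) with trial and test space $V_h\cap\mathcal N$. This exactly constraint-preserving scheme therefore also satisfies the bound in (a).

When there is no field $w$, part (a) is an error estimate on unstructured meshes for every quasilinear system with a smooth symbolic symmetrizer.

**Theorem 2 (the cleaned equations).** For each sufficiently large integer $s$ there are $C,\mu,\delta_0>0$ such that the following holds. Let $U_0$ be smooth and set

$$\mathcal R=\frac{c\,\|QU_0\|_s}{1+\sigma}.$$

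If $e^{C\mathcal R}\|U_0-\bar U(0)\|_s\le\delta_0$, then the solution of (2) exists on $[0,T]$, and

$$\|U(t)-\bar U(t)\|_s\le Ce^{C\mathcal R}\|U_0-\bar U(0)\|_s,\qquad \|QU(t)\|_s\le Ce^{-\mu\sigma t}\|QU_0\|_s.$$

If also $\Pi U_0=\bar U(0)$, then $\|\Pi U(t)-\bar U(t)\|\le C\|QU_0\|_s/(1+\sigma)$.

Thus damping proportional to $c$, the scaling chosen empirically in [3], removes a small constraint violation of fixed size and leaves an error $O(1/c)$. Without damping, the factor $e^{C\mathcal R}$ cannot be dropped.

**Theorem 3 (instability without damping).** Consider conservative ideal MHD for a polytropic gas, with the cleaning of [3] and $\sigma=0$. There is a constant state $\bar U$ such that for every small $\delta>0$ there are smooth data $U_0^c$, indexed by large even integers $c$, with these properties.

* $U_0^c\to U_0$ in $C^\infty$, and $\|U_0-\bar U\|_s\le C_s\delta$ for every $s$.
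* There are times $t_c\to0$ such that $U^c$ is smooth on $[0,t_c]$ and $\|U^c(t_c)\|_3\to\infty$.

The results concern smooth periodic solutions. Theorem 1 is continuous in time, uses exact integration, and needs the hyperviscosity. I do not know whether a jump penalty alone suffices.

**Method.** The natural energy for (2) is nonlocal. To transfer it to a mesh, we make its $c$-independent correction act only on the kernel of the discrete cleaning operator. We also switch all corrections off above frequency $\varepsilon/h$, so that the mesh-dependent viscosity remains dissipative in this energy.

Absorbing symmetrizer defects by dissipation goes back to Kreiss [13] on uniform grids. Theorem 2 follows the approach to singular limits of [14]. The difficulty caused by symmetrizers that depend on fast variables is familiar from [15].

## 3. A symmetrizer uniform in the cleaning speed

Let $\Pi(\xi)$ be the orthogonal projection onto $N(\xi)$ and $Q(\xi)=I-\Pi(\xi)$. These are the symbols of $\Pi$ and $Q$ at $\xi\ne0$. From $d^2=0$ we obtain

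$$L(\xi)^2=|\xi|^2Q(\xi),\qquad |L(\xi)U|^2=|\xi\wedge w|^2+|\xi|^2|\psi|^2. \tag{4}$$

The $w$-component of $A(u,\xi)U'$ is $\xi\wedge(\Phi'(u)u'-\iota_vw')+(v\cdot\xi)w'$. Its $\psi$-component is $\chi(v\cdot\xi)\psi'$. Hence $QA=QAQ=:a_\perp$ is symmetric, with norm at most $|v||\xi|$. In particular $A$ preserves $N(\xi)$.

Let $|\xi|=1$ and $c>c_*(u)$. On $N(\xi)^\perp$, the eigenvalues of $a_\perp+cL$ have modulus at least $c-|v|$, so they differ from those of $a$. The Sylvester equation

$$X(a_\perp+cL)-aX=\Pi AQ$$

therefore has a unique solution $X=\Pi XQ$. The matrix $Y=cX$ solves $Y(L+a_\perp/c)-aY/c=\Pi AQ$. This equation remains uniquely solvable at $1/c=0$, so $cX$ is smooth in $(u,\xi,1/c)$ up to $1/c=0$.

By construction, $(\Pi-X)(A+cL)=a(\Pi-X)$ and $Q(A+cL)=a_\perp+cL$. Extend $S_0$ by zero to $N(\xi)^\perp$. Then

$$S=(\Pi-X)^TS_0(\Pi-X)+Q$$

is positive definite and $S(A+cL)$ is symmetric.

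So (2) has a smooth symmetrizer whenever $c>c_*$. Conversely, a smooth symmetrizer of (2) restricts to one for $a$, so (H) is necessary for this. Averaging over $\pm\xi$, we may take $S_0$ even. Since $X$ is also even, the operators below are real.

We use the standard calculus of pseudodifferential operators: boundedness, composition, adjoints and Gårding's inequality [16]. Its $L^2$ estimates involve finitely many derivatives of the symbols. Fix an integer $s_0>n/2+1$ such that $\|u\|_{s_0}$ controls them.

**Lemma 4.** Let $u$ be smooth with values in a compact set $\mathcal K$ on which $c_*<c_0$. There is an operator

$$\mathbf S=I+\mathbf T_0+c^{-1}\mathbf T_1,$$

where $\mathbf T_0,\mathbf T_1$ are self-adjoint pseudodifferential operators of order zero, uniformly in $c$, and $\mathbf T_0=\Pi\mathbf T_0\Pi$ is independent of $c$. For some $\kappa\in(0,1]$,

$$\mathbf S\ge\kappa,\qquad |(A(u,\partial)W+cLW,\mathbf SW)|\le C\|W\|^2. \tag{5}$$

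If $u$ depends on time, then $\|\partial_t\mathbf T_i\|_{L^2\to L^2}\le C\|\partial_tu\|_{s_0}$. These constants and the $L^2$ operator norms depend only on $\mathcal K$, $c_0$ and a bound for $\|u\|_{s_0}$.

*Proof.* By Gårding's inequality, for a large fixed $\lambda$ the operator

$$\mathbf S_0=\Pi\big(\operatorname{Re}\operatorname{Op}(S_0+Q)+\lambda(1-\Delta)^{-1/2}\big)\Pi$$

is coercive on $\mathcal N$. Put $\mathbf X=\Pi\operatorname{Op}(X)Q$ and

$$\mathbf S=(\Pi-\mathbf X)^*\mathbf S_0(\Pi-\mathbf X)+Q.$$

This has the stated form with $\mathbf T_0=\mathbf S_0-\Pi$. It is coercive because it controls $\|\Pi W-\mathbf XQW\|^2+\|QW\|^2$.

Since $\mathbf T_0L=0$,

$$\mathbf S\,(A(u,\partial)+cL)=cL+\big(\mathbf SA(u,\partial)+\mathbf T_1L\big).$$

The term $cL$ is skew-adjoint. The bracket has order one uniformly in $c$, and its principal symbol $i(S(A+cL)-cL)$ is anti-Hermitian. Its self-adjoint part is therefore uniformly bounded, which gives (5). The bound on $\partial_t\mathbf T_i$ follows by differentiating the symbols. ∎

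## 4. Stability of the scheme

### Approximation

Let $P_h$ and $\Pi_h$ be the $L^2$ projections onto $V_h$ and $\mathcal N_h=V_h\cap\mathcal N$. Note that $\Pi-\Pi_h$ is an orthogonal projection. Write

$$|W|_h^2=\langle W,W\rangle_h,\qquad \|W\|_h^2=\|W\|^2+|W|_h^2,\qquad \|W\|_*=\|W\|+h\|\nabla W\|.$$

We use the trace inequality $\|W^\pm\|_{\mathcal F}\le Ch^{-1/2}\|W\|_*$ and the usual inverse inequalities on $V_h$. In particular, $\|W\|_h\le Ch^{-k}\|W\|$ on $V_h$.

For $R=I-P_h$ or $R=\Pi-\Pi_h$, and $0\le j\le k+1$,

$$\|Ry\|\le Ch^j|y|_j,\qquad \|Ry\|_{-j}\le Ch^j\|Ry\|. \tag{6}$$

The first bound is standard for $P_h$. For $\Pi_h$ and $j\ge1$, write the $w$-component of $\Pi y$ as a constant plus $d\phi$, with $|\phi|_{j+1}\le|y|_j$. Approximate $\phi$ in $H^1$ by a continuous piecewise polynomial $\phi_h$ of degree $k+1$. Then $d\phi_h$ is closed, has degree $k$, and has the required error. The second bound follows by duality.

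**Lemma 5.** Let $J$ be the Fourier projection onto $|\xi|\le\varepsilon/h$, where $h\le\varepsilon\le1$. For $W\in V_h$, with $C$ independent of $\varepsilon$,

$$\|JW\|_k\le C\|W\|_h,\qquad \|W-JW\|\le C(h/\varepsilon)^k|W|_h,\qquad \|J\mathcal G_hW-\nabla^kJW\|\le C\varepsilon|W|_h. \tag{7}$$

If $|y|_{k+1}\le m$ and $y_h\in V_h$ satisfies $\|y-y_h\|\le h^{k+1}m$, then

$$|\langle W,y_h\rangle_h-(\mathcal G_hW,\nabla^ky)|\le Chm|W|_h,\qquad |y_h|_h\le|y|_k+Chm. \tag{8}$$

*Proof.* Let $\varphi$ be a smooth tensor field with cell means $\bar\varphi$. Integration by parts and the definition of $\mathcal G_h$ give

$$(-1)^k(W,\operatorname{div}^k\varphi)=(\nabla^kW,\varphi)+\sum_{j=0}^{k-1}(-1)^{k-1-j}(\nu\otimes[\nabla^jW],\operatorname{div}^{k-1-j}\varphi)_{\mathcal F},$$

$$(\mathcal G_hW,\varphi)=(\nabla^kW,\varphi)+(\nu\otimes[\nabla^{k-1}W],\{\bar\varphi\})_{\mathcal F}.$$

Subtract these identities. Use $\|[\nabla^jW]\|_{\mathcal F}\le h^{k-j-1/2}|W|_h$, the trace inequality, and $\|\varphi-\bar\varphi\|_*\le Ch|\varphi|_1$. This yields

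$$|(-1)^k(W,\operatorname{div}^k\varphi)-(\mathcal G_hW,\varphi)|\le C|W|_h\sum_{i=1}^kh^i|\varphi|_i. \tag{9}$$

By duality, $\||D|^k(1+h|D|)^{-k}W\|\le C|W|_h$, where $|D|=(-\Delta)^{1/2}$. This gives the first two bounds in (7). Taking $\varphi=J\varphi$ in (9) gives the third.

For (8), polynomial approximation and inverse inequalities give $\|\nabla^j(y-y_h)\|\le Ch^{k+1-j}m$ for $j\le k$. Thus $h^{j+1/2-k}\|[\nabla^jy_h]\|_{\mathcal F}\le Chm$ for $j<k$, and $\|\mathcal G_hy_h-\nabla^ky\|\le Chm$. Both assertions follow. ∎

Splitting $W=JW+(W-JW)$ with $\varepsilon=1$ and using (6), we also get

$$\|(\Pi-\Pi_h)W\|\le Ch^k\|W\|_h\qquad(W\in V_h). \tag{10}$$

### The discrete energy

Put $\mathcal A=A(\bar u,\partial)$ and

$$b(Y,Z)=(\mathcal AY,Z)+(A(\bar u,\nu)[Y],\{Z\})_{\mathcal F}.$$

Then $|b(Y,Z)|\le Ch^{-1}\|Y\|_*\|Z\|_*$. Moreover $b(Y,Z)=(\mathcal AY,Z)$ if $Y\in H^1$, and $b(Y,Z)=(Y,\mathcal A^*Z)$ if $Z\in H^1$. The same statements hold for $\ell_h$ and $L$.

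The first two terms of $\ell_h$ together are antisymmetric, so $\ell_h(W,W)=\frac12\|L(\nu)[W]\|_{\mathcal F}^2$. For the same reason, $\ell_h$ vanishes if either argument is constant or belongs to $\mathcal N_h$. Define

$$\mathcal B(Y,Z)=b(Y,Z)+c\,\ell_h(Y,Z)+\sigma(\Gamma Y,Z)+\gamma h^{2k-1}\langle Y,Z\rangle_h.$$

**Proposition 6.** There is $\gamma_0$ such that for $\gamma\ge\gamma_0$ and small $h$ there are self-adjoint operators $\mathbf S_h(t)$ on $V_h$ with

$$\kappa/2\le\mathbf S_h\le C,\qquad \|\dot{\mathbf S}_he\|\le C\|e\|,\qquad \|\mathbf S_he\|_h\le C\|e\|_h,$$

and

$$\mathcal B(e,\mathbf S_he)\ge h^{2k-1}\|e\|_h^2-C\|e\|^2\qquad(e\in V_h). \tag{11}$$

*Proof.* Apply Lemma 4 to $\bar u(t)$ and write $\mathbf T=\mathbf S-I$. For a small $\varepsilon$ chosen below, define

$$y_0=J\mathbf T_0J\Pi_he,\qquad y_1=J\mathbf T_1Je,\qquad \mathbf S_he=e+\Pi_hy_0+c^{-1}P_hy_1.$$

The operator $\mathbf S_h$ is self-adjoint. It is bounded on $L^2$, and so is its time derivative. Also $y_0\in\mathcal N$, and

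$$y_0=J\mathbf T_0Je+\varrho,\qquad \varrho=-J\mathbf T_0J(\Pi-\Pi_h)e.$$

In Steps 1 and 2, constants are independent of $\varepsilon$ unless marked. By (10) and (7),

$$\|\varrho\|_k\le C(\varepsilon/h)^kh^k\|e\|_h\le C\varepsilon\|e\|_h,\qquad \|y_0\|_k+\|y_1\|_k\le C\|e\|_h. \tag{12}$$

*Step 1: positivity.* By (6), $(\Pi-\Pi_h)J$ and its adjoint have $L^2$ norm at most $C\varepsilon$. Therefore

$$(\mathbf S_he,e)=\|e-Je\|^2+(\mathbf SJe,Je)+O(\varepsilon\|e\|^2)\ge(\kappa-C\varepsilon)\|e\|^2.$$

*Step 2: hyperviscosity.* Apply (8) with $y=y_0+c^{-1}y_1$ and $y_h=\mathbf S_he-e$. The $y_i$ have frequencies at most $\varepsilon/h$. So (6) and (12) allow $m=C(\varepsilon/h)\|e\|_h$. This proves $\|\mathbf S_he\|_h\le C\|e\|_h$. With $g=J\mathcal G_he$, it also gives

$$\langle e,\mathbf S_he\rangle_h=|e|_h^2+(g,\nabla^k\mathbf TJe)+O(\varepsilon\|e\|_h^2).$$

The commutator $[\nabla^k,\mathbf T]$ has order $k-1$, and $\|Je\|_{k-1}\le\varepsilon\|Je\|_k+C_\varepsilon\|e\|$. By (7), $\|\nabla^kJe-g\|\le C\varepsilon|e|_h$. Hence

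$$\langle e,\mathbf S_he\rangle_h\ge|e|_h^2+(g,\mathbf Tg)-C\varepsilon\|e\|_h^2-C_\varepsilon\|e\|^2.$$

Now $(g,\mathbf Tg)\ge-(1-\kappa)\|g\|^2$ and $\|g\|\le|e|_h$. We can thus fix $\varepsilon$, independently of $h,c,\sigma,\gamma$, so that $\mathbf S_h\ge\kappa/2$ and

$$\langle e,\mathbf S_he\rangle_h\ge\tfrac\kappa2\|e\|_h^2-C\|e\|^2. \tag{13}$$

From now on constants may depend on $\varepsilon$.

*Step 3: comparison with the continuous operators.* For $Y\in V_h$ we have $Y-JY=P_h(Y-JY)-(I-P_h)JY$. So (7) gives

$$\|Y-JY\|_*\le Ch^k\|Y\|_h. \tag{14}$$

For $Y,Z\in V_h$, it follows that

$$b(Y,Z)=(\mathcal AJY,JZ)+O(h^{2k-1}\|Y\|_h\|Z\|_h). \tag{15}$$

Indeed, $b(Y-JY,Z-JZ)$ is bounded using (14). Next,

$$|b(JY,Z-JZ)|\le C\|\mathcal AJY\|_{k-1}\|Z-JZ\|_{1-k}\le Ch^{2k-1}\|Y\|_h\|Z\|_h.$$

The term $b(Y-JY,JZ)$ is treated in the same way with $\mathcal A^*$. The same proof gives (15) for $\ell_h$ and $L$.

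We also have

$$\|J\mathbf S_he-\mathbf SJe\|_{1-k}+\|JP_hy_1-\mathbf T_1Je\|_{1-k}\le Ch^{2k-1}\|e\|_h. \tag{16}$$

To see this, note that both differences are combinations, with bounded coefficients, of

$$J(\Pi-\Pi_h)y_0,\qquad J(I-P_h)y_1,\qquad \varrho,\qquad (I-J)\mathbf T_iJe.$$

The first two are bounded by (6) and (12). The third is bounded by (6), (10) and the boundedness of $\mathbf T_0$ on $H^{1-k}$. For the last, use $\|(I-J)y\|_{1-k}\le Ch^{2k-1}\|y\|_k$.

*Step 4: the stiff terms.* Since $\Pi_hy_0\in\mathcal N_h$,

$$c\,\ell_h(e,\mathbf S_he)=c\,\ell_h(e,e)+\ell_h(e,P_hy_1)\ge\ell_h(e,P_hy_1),$$

$$\sigma(\Gamma e,\mathbf S_he)=\sigma\|\Gamma e\|^2+(\sigma/c)(\Gamma e,y_1)\ge-C\|e\|^2.$$

No large parameter remains on the right. By (15) and (16),

$$b(e,\mathbf S_he)+\ell_h(e,P_hy_1)\ge(\mathcal AJe,\mathbf SJe)+(LJe,\mathbf T_1Je)-C_1h^{2k-1}\|e\|_h^2,$$

where $C_1$ is independent of $\gamma$. Since $(LJe,\mathbf T_1Je)=(cLJe,\mathbf SJe)$, the first two terms on the right sum to $O(\|e\|^2)$ by (5). Adding $\gamma h^{2k-1}$ times (13) proves (11) with $\gamma_0=2(C_1+1)/\kappa$. ∎

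### The discrete cleaning operator controls the constraint

Define $\mathbf L_h$ on $V_h$ by $(\mathbf L_hY,Z)=\ell_h(Y,Z)$, and put

$$|W|_L=\|LW\|+h^{-1/2}\|L(\nu)[W]\|_{\mathcal F}.$$

The next lemma is related to the discrete Poincaré inequalities of [11]. We use two standard finite element facts. Their constructions apply unchanged on the torus, where no boundary treatment is needed.

* *Averaging* [17]. Every $W\in V_h$ has an approximation $W'\in V_h$ with $L(\nu)[W']=0$ and $\|W-W'\|\le Ch^{1/2}\|L(\nu)[W]\|_{\mathcal F}$. By (4), the first condition says that $w'$ is $H(d)$-conforming and $\psi'$ is continuous.
* *Smoothed cochain projections* [18, §5]. There are projections $\pi_h$ onto the $H(d)$-conforming $p$-forms of polynomial degree $k$ that map closed forms to closed forms and satisfy $\|y-\pi_hy\|\le Ch|y|_1$.

**Lemma 7.** For $W=(z,w,\psi)\in V_h$ and $0\le\theta\le\theta_0$,

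$$|w|_d\le C|W|_L\le C'\|(\mathbf L_h+\theta\Gamma)W\|.$$

*Proof.* We have $\|W-W'\|\le Ch|W|_L$. By (4) and an inverse inequality, $\|dw'\|\le\|LW'\|\le C|W|_L$. Another inverse inequality gives the first assertion.

Write $w'=w_0+w_1$, with $w_0$ closed and $w_1$ orthogonal to closed forms. Then $|w_1|_1=\|dw'\|$. The form $\pi_hw_0$ is closed, and $w_0-\pi_hw_0=\pi_hw_1-w_1$. Hence

$$\|(\Pi-\Pi_h)W\|\le Ch|W|_L\qquad\text{for all }W\in V_h. \tag{17}$$

First let $\theta=0$. The field $F=\mathbf L_hW$ is orthogonal to constants and to $\mathcal N_h$. By (4) there is $\Psi\in H^1$ with $L\Psi=QF$ and $|\Psi|_1\le\|F\|$. Put $Z=W-P_h\Psi$. Then

$$\tfrac12\|L(\nu)[Z]\|_{\mathcal F}^2=\ell_h(Z,Z)=(F,(\Pi-\Pi_h)Z)+\ell_h(\Psi-P_h\Psi,Z)\le Ch\|F\|\,|Z|_L.$$

Here we used (17) and the bound $|\ell_h(Y,Z)|\le C\|Y\|_*|Z|_L$, which follows by integration by parts.

Next, $\|\mathbf L_hP_h\Psi\|\le C|P_h\Psi|_L\le C\|F\|$, so $\|\mathbf L_hZ\|\le C\|F\|$. Also $\|LZ-\mathbf L_hZ\|\le Ch^{-1/2}\|L(\nu)[Z]\|_{\mathcal F}$. Therefore

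$$|Z|_L\le C\|F\|+C(\|F\|\,|Z|_L)^{1/2}.$$

This proves $|W|_L\le C\|\mathbf L_hW\|$.

For general $\theta$, let $F_\theta=(\mathbf L_h+\theta\Gamma)W$. Subtract $\Pi_hW$ from $W$, and then subtract the mean. This leaves $|W|_L$ unchanged and does not increase $\|F_\theta\|$. Now $W=QW+(\Pi-\Pi_h)W$ and $\|QW\|\le\|LW'\|+\|W-W'\|$. So $\|W\|\le C|W|_L$, and

$$\theta\|\Gamma W\|^2\le(F_\theta,W)\le C\|F_\theta\|\,|W|_L.$$

Combining this with $|W|_L\le C(\|F_\theta\|+\theta\|\Gamma W\|)$ finishes the proof. ∎

## 5. Proof of Theorem 1

**Consistency.** Let $Y\in\mathcal N$ be smooth and $\eta_Y=\Pi_hY-Y$. By (6), approximation and inverse inequalities,

$$\|\eta_Y\|_*\le Ch^{k+1},\qquad \|\eta_Y\|_{1-k}\le Ch^{2k},\qquad \|\eta_Y\|_\infty+h\|\nabla\eta_Y\|_\infty\le Ch^{k+1-n/2}\le Ch.$$

For $W\in V_h$ we claim

$$|b(\eta_Y,W)|+h^{2k-1}|\langle\Pi_hY,W\rangle_h|\le Ch^{k+1}\|W\|+Ch^{2k}\|W\|_h. \tag{18}$$

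For the first term, write $b(\eta_Y,W)=(\eta_Y,\mathcal A^*JW)+b(\eta_Y,W-JW)$ and use (7) and (14). For the second, (8) and (9) give $|\langle\Pi_hY,W\rangle_h|\le C(\|W\|+h|W|_h)$. Since $2k-1\ge k+1$, the claim follows.

**The nonlinearity.** Put

$$e=U_h-\Pi_h\bar U,\qquad \eta=\eta_{\bar U},\qquad \omega(t)=1+h^{-1}\|e(t)\|_\infty.$$

Let $a_h'(V)(Z,W)$ be the derivative of $a_h(\cdot\,;W)$ at $V$ in the direction $Z$. Suppose $\|e\|_\infty\le h^{1/2}$, and let $V=\bar U+r(e+\eta)$ with $0\le r\le1$. Then

$$\|V-\bar U\|_\infty+\|[V]\|_\infty+h\|\nabla V\|_\infty\le C\omega h.$$

In the difference $a_h'(V)-b$, the coefficients of $\nabla Z$ and of the traces $Z^\pm$ are therefore $O(\omega h)$. The coefficient of $Z$ in the cells is $O(\omega)$. Consequently,

$$|a_h'(V)(Z,W)-b(Z,W)|\le C\omega\|Z\|_*\|W\|\qquad(W\in V_h). \tag{19}$$

**Proof of (a).** The exact solution satisfies $(\partial_t\bar U,W)+a_h(\bar U;W)=0$, and both stiff terms vanish on $\Pi_h\bar U$. Subtract this identity from (3), integrate (19) over $r$, and apply (18). We obtain

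$$|(\dot e,W)+\mathcal B(e,W)|\le C\omega(\|e\|+h^{k+1})\|W\|+Ch^{2k}\|W\|_h. \tag{20}$$

Take $W=\mathbf S_he$ and set $\mathcal E=(\mathbf S_he,e)$. Proposition 6 and Young's inequality give

$$\dot{\mathcal E}+h^{2k-1}\|e\|_h^2\le C\omega(\mathcal E+h^{2k+1}).$$

Let $[0,T']\subset[0,T]$ be the largest interval on which the solution exists, $\|e\|_\infty\le h^{1/2}$, and $\int_0^{T'}\omega\le T+1$. For small $h$ it is nontrivial, since $\|e(0)\|_\infty\le Ch$. Gronwall's inequality gives

$$\sup_{[0,T']}\|e\|\le Ch^{k+1/2},\qquad \int_0^{T'}\|e\|_h^2\le Ch^2.$$

In particular, $\|e\|_\infty\le Ch^{k+1/2-n/2}\le Ch$.

To improve the bound on $\int\omega$, let $J'$ be the cutoff of Lemma 5 with parameter $\varepsilon'=h^{1/(4k)}$. Write $e=P_hJ'e+P_h(e-J'e)$. Bernstein's inequality, the $L^\infty$ stability of $P_h$, an inverse inequality and (7) yield

$$\|e\|_\infty\le C(\varepsilon'/h)^{n/2}\|e\|+Ch^{k-n/2-1/4}\|e\|_h.$$

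Thus

$$\int_0^{T'}(\omega-1)\le C(\varepsilon')^{n/2}h^{k-(n+1)/2}+Ch^{k-n/2-1/4}.$$

This tends to zero with $h$, because $k\ge2$ and $n\le3$. Both bootstrap bounds are therefore strict for small $h$, so $T'=T$. This proves (a), and also $\omega\le C$.

**Proof of (b).** Differentiate (3) and the exact identity in time, and subtract. With $Y=\partial_t\bar U\in\mathcal N$, the nonlinear contribution is

$$a_h'(U_h)(\dot e+\dot\eta,W)+\big(a_h'(U_h)-a_h'(\bar U)\big)(Y,W).$$

Since $Y$ is smooth and $[U_h]=[e+\eta]$, the second term is at most

$$Ch^{-1}\|e+\eta\|_*\|W\|\le Ch^{k-1/2}\|W\|.$$

Apply (19) to the first term and (18) to $Y$, and use $h^{2k}\|W\|_h\le Ch^k\|W\|$. This gives

$$|(\ddot e,W)+\mathcal B(\dot e,W)|\le C(\|\dot e\|+h^{k-1/2})\|W\|. \tag{21}$$

On the other hand, (20), part (a) and inverse inequalities give

$$\|\dot e+(c\mathbf L_h+\sigma\Gamma)e\|\le Ch^{k-1/2}. \tag{22}$$

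Since $e(0)\in\mathcal N_h$, (22) implies $\|\dot e(0)\|\le Ch^{k-1/2}$. Take $W=\mathbf S_h\dot e$ in (21). Proposition 6 and Gronwall's inequality give $\|\dot e\|\le Ch^{k-1/2}$ on $[0,T]$. Returning to (22), we get

$$\|(\mathbf L_h+(\sigma/c)\Gamma)U_h\|=\|(\mathbf L_h+(\sigma/c)\Gamma)e\|\le Ch^{k-1/2}/c.$$

Lemma 7 now proves (b).

**Proof of (c).** The stiff terms vanish at $t=0$, so $\dot U_h(0)$ is the same as without cleaning. Put $\alpha=|\dot w_h(0)|_d>0$. We have shown that $\dot U_h$ is bounded uniformly in $c$. Differentiating (3) therefore gives $\|\ddot U_h\|\le C_hc$. By Taylor's formula,

$$|w_h(t)|_d\ge\alpha t-C_h'c\,t^2.$$

Take $t=\beta/c$ with a small fixed $\beta>0$.

**Proof of (d).** The functions $U_h$ are Lipschitz in time, uniformly in $c$. By (b), every uniform subsequential limit of $(z_h,w_h,0)$ takes values in $\mathcal N_h$. For $W\in\mathcal N_h$, equation (3) contains neither $\psi_h$ nor the stiff terms. Each limit therefore solves the restricted ODE, whose solution is unique. ∎

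## 6. Proof of Theorem 2

Take $s\ge s_0+1$. Choose $\delta_1>0$ so that $\|U-\bar U\|_s\le\delta_1$ keeps $u$ in a compact set $\mathcal K$ as in Lemma 4. A quasilinear system with a smooth symmetrizer has a unique local smooth solution. It continues while its $H^s$ norm is bounded and its values stay in a compact subset of the hyperbolicity region [16, §5.2]. It suffices to prove the estimates while $\|U-\bar U\|_s\le\delta_1$.

**The constraint part.** The field $q=QU=(0,w_\perp,\psi)$ solves

$$\partial_tq+cLq+\sigma\Gamma q=-\mathcal Tq,\qquad \mathcal Tq=Q\,(0,\ \iota_vdw_\perp+w_\perp/\tau,\ \chi v\cdot\nabla\psi).$$

If $d^*y=0$, Cartan's formula gives $(\iota_vdy,y)=(\mathcal L_vy,y)$, where $\mathcal L_v$ is the Lie derivative. This is $O(\|\nabla v\|_\infty\|y\|^2)$. Apply this to the derivatives of $w_\perp$ and use Moser's inequalities. We obtain

$$|(\mathcal Tq,q)_s|\le C\|q\|_s^2,\qquad \|\mathcal Tq\|_{s-1}\le C\|q\|_s.$$

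Let $\mathcal I=(|D|^{-2}dw_\perp,\psi_{p+1})_s$. Then $|\mathcal I|\le\|q\|_s^2$, and the equations give

$$\dot{\mathcal I}\ge c\|w_\perp\|_s^2-c\|\psi\|_s^2-\sigma\|w_\perp\|_s\|\psi\|_s-C\|q\|_s^2,$$

$$\tfrac{d}{dt}\|q\|_s^2\le-2\sigma\|\psi\|_s^2+C\|q\|_s^2.$$

For small $\beta=\beta(\theta_0)$, the quantity $\mathcal H=\|q\|_s^2-\beta(\sigma/c)\mathcal I$ is equivalent to $\|q\|_s^2$. It satisfies $\dot{\mathcal H}\le(C-2\mu\sigma)\mathcal H$ for some $\mu>0$. This proves the estimate for $QU$, and hence

$$\int_0^t\|q\|_s\le\frac{C\|QU_0\|_s}{1+\sigma}. \tag{23}$$

**The full difference.** Let $Z=U-\bar U$ and $|\alpha|\le s$. Moser's inequalities give

$$\|(\partial_t+A(u,\partial)+cL+\sigma\Gamma)\partial^\alpha Z\|\le C\|Z\|_s.$$

Use the operator $\mathbf S$ of Lemma 4 at $u(t)$. Since $\mathbf T_0\Gamma=0$, we have $\sigma(\Gamma W,\mathbf SW)\ge-C\|W\|^2$. Also $\|\partial_tu\|_{s-1}\le C(1+c\|q\|_s)$. The energy $\mathcal E=\sum_{|\alpha|\le s}(\mathbf S\partial^\alpha Z,\partial^\alpha Z)$ thus satisfies

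$$\dot{\mathcal E}\le C(1+c\|q\|_s)\mathcal E.$$

By (23), $\|Z(t)\|_s\le Ce^{C\mathcal R}\|Z(0)\|_s$. For small $\delta_0$ this closes the bootstrap.

**The constrained part.** The field $Y=\Pi U-\bar U\in\mathcal N$ satisfies

$$\|\partial_tY+\Pi\mathcal AY\|\le C(\|Y\|+\|q\|_1).$$

Take $\mathbf S_0$ at $\bar u$. Letting $c\to\infty$ in (5) shows that $|(\mathcal AW,\mathbf S_0W)|\le C\|W\|^2$ for all smooth $W\in\mathcal N$. If $Y(0)=0$, the energy $(\mathbf S_0Y,Y)$ therefore gives $\|Y(t)\|\le C\int_0^t\|q\|_1$. Now apply (23). ∎

## 7. Proof of Theorem 3

The mechanism is parametric resonance. A cleaning wave modulates the sound speed at frequency $c$ and excites sound waves of wave number $c/2$.

**A travelling wave.** Consider solutions that depend only on $x=x_1$, with velocity and magnetic field along that axis. Let $\gamma_a>1$ be the adiabatic exponent. Let $V=(\rho,m,E)$ be the density, momentum and total energy. The GLM–MHD equations reduce to

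$$V_t+F(V,B)_x=0,\qquad B_t+c\psi_x=0,\qquad \psi_t+cB_x=0,$$

where

$$F=\Big(m,\ \frac{m^2}\rho+P,\ (E+P)\frac m\rho\Big),\qquad P=(\gamma_a-1)\Big(E-\frac{m^2}{2\rho}\Big)-\frac{\gamma_aB^2}2.$$

Let $V_0=(1,0,E_0)$ with $E_0=\frac12+\frac1{\gamma_a(\gamma_a-1)}$. The state $\bar U$ is given by $V=V_0$, $B=1$, $\psi=0$. The Jacobian $F_V(V_0,B)$ has eigenvalues $a,-a,0$, where in this section $a$ denotes the sound speed:

$$a^2=\gamma_a(\gamma_a-1)(E_0-B^2/2).$$

Put $y=x-ct$. Choose $B=\beta(y)$ near $1$ so that $a=1+\delta\cos y$, and take $\psi=\beta(y)-1$. For large $c$, the equation $V_c=V_0+c^{-1}F(V_c,\beta)$ defines a smooth periodic $V_c(y)=V_0+O(1/c)$. Together these form an exact solution. Fix a small $\delta$; terms $O(1/c)$ below may depend on it.

Keeping $B$ and $\psi$ fixed, a perturbation $V=V_c+Z$ solves, in the coordinates $(t,y)$,

$$Z_t+\big((F_V(V_c,\beta)-c)Z\big)_y=R(y,Z)_y, \tag{24}$$

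where $R$ is smooth and vanishes to second order at $Z=0$, uniformly in $c$.

**Diagonalization.** For $c=\infty$, characteristic variables are

$$\zeta_\pm=a^{1/2}Z_m\pm a^{-1/2}(\gamma_a-1)Z_E,\qquad \zeta_0=\delta\big(Z_\rho-a^{-2}(\gamma_a-1)Z_E\big).$$

The eigenvalues are simple, so these variables perturb smoothly in $1/c$. The linear part of (24) becomes

$$\zeta_t+(\Lambda_c-c)\zeta_y=cK_c\zeta,\qquad \Lambda_c=\Lambda+O(1/c),\qquad K_c=K+O(1/c).$$

Here $\Lambda_c$ is real and diagonal, and $\Lambda=\operatorname{diag}(a,-a,0)$. Differentiating the change of variables in $y$ gives

$$(K\zeta)_\pm=-\frac{a'}{2a}\zeta_\mp,\qquad (K\zeta)_0=O(\delta^2)(\zeta_+-\zeta_-).$$

**An upper bound on growth.** We have $|K|\le\frac\delta2|\sin y|+C\delta^2$. Let $\varphi$ be periodic with $\varphi'=\frac\delta2(|\sin y|-\frac2\pi)$. Differentiating $\int e^{2\varphi}|\zeta|^2dy$ shows that the linear flow has $L^2$ norm at most $Ce^{\omega_ct}$, where

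$$\omega_c=c\,(\delta/\pi+C\delta^2)+C_\delta.$$

**A growing mode.** Put $j=c/2\in\mathbb N$. Seek $\zeta=e^{\lambda t+ijy}\phi(y)$ with $\lambda=c(ij+\mu)$, $\mu\in\mathbb C$ and $\phi$ periodic. Then

$$\phi'=\big(\mu+\tfrac i2\Lambda-K+O(1/c)\big)\phi,$$

locally uniformly and analytically in $\mu$.

The limiting system is block triangular. In its $\pm$ block, set $\phi_\pm=\exp(\mu y\pm\frac i2\int_0^ya)\,\alpha_\pm$. This gives

$$\alpha_\pm'=\frac{a'}{2a}\,e^{\mp i\int_0^ya}\,\alpha_\mp.$$

Since $\int_0^{2\pi}(-\frac\delta2\sin y)e^{\mp iy}dy=\pm i\pi\delta/2$, the monodromy matrix of that block is

$$-e^{2\pi\mu}\left(I+\frac{\pi\delta}2\begin{pmatrix}0&i\\-i&0\end{pmatrix}+O(\delta^2)\right).$$

It has eigenvalue $1$ at an isolated value $\mu=i/2+\delta/4+O(\delta^2)$. Apply Hurwitz's theorem to the determinant of the full monodromy matrix minus $I$. For all large even $c$ we obtain a periodic $\phi$, normalized in $L^2$ and bounded in $C^\infty$, with

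$$\operatorname{Re}\lambda=c\,(\delta/4+O(\delta^2)+o(1)).$$

Since $\frac38-\frac1\pi>\frac1{20}$, for small $\delta$ and large $c$ we have

$$\tfrac32\operatorname{Re}\lambda-\omega_c\ge c\delta/20. \tag{25}$$

Set $r(t)=\exp(-\sqrt c+t\operatorname{Re}\lambda)$. Taking a multiple of the real part of this mode gives a real solution $Z^\ell$ of the linearized equation. Because the mode oscillates at frequency $c/2$ with a smooth bounded envelope, we can arrange

$$r/C\le\|Z^\ell\|\le r,\qquad \|Z^\ell\|_{-1}\le Cr/c.$$

**Nonlinear growth.** We use a bootstrap in the manner of [19]. Take $Z(0)=Z^\ell(0)$, which tends to zero in $C^\infty$. The resulting data $U_0^c$ have the first property in the theorem.

Fix $M\geq1$. Choose $r_0>0$ so small that $\|Z\|\le2r_0$ and $\|Z\|_3\le M$ keep $V_c+Z$ in a compact region of strict hyperbolicity. Define $t^*$ by $r(t^*)=r_0$. Then $t^*=O(c^{-1/2})$.

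Suppose that $\|Z\|_3\le M$ for as long as the solution exists in $[0,t^*]$. While $\|Z\|\le2r$, one-dimensional interpolation gives

$$\|R(y,Z)_y\|\le C\|Z\|_\infty\|Z\|_1\le C\|Z\|^{3/2}\|Z\|_3^{1/2}\le C_Mr^{3/2}.$$

Duhamel's formula and (25) then give $\|Z-Z^\ell\|\le C_Mr^{3/2}/c$. For large $c$ this closes the bootstrap, so the solution reaches $t^*$. At that time,

$$\frac{r_0^2}{2C^2}\le(Z,Z^\ell)\le\|Z\|_1\|Z^\ell\|_{-1}\le\frac{CMr_0}c.$$

This is impossible for large $c$.

Hence, for each $M$ and all large even $c$, the norm $\|Z\|_3$ exceeds $M$ within the lifespan and by time $O(c^{-1/2})$. The travelling wave is bounded in $H^3$. Letting $M$ tend to infinity slowly enough with $c$ gives the times $t_c$. ∎
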